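\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Meas}{\operatorname{Meas}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Critical cells and their closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Galashin's injectivity conjecture for all critical cells in the totally nonnegative Grassmannian. We then show that the closure of a critical cell need not be homeomorphic to a polytope, or even to a manifold with boundary.
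\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext[0]{MSC2020: Primary 14M15; Secondary 14P10, 52B11, 82B20}
\footnotetext[0]{Keywords: critical variety, total positivity, dimer model, affine poset cyclohedron}

\setcounter{section}{-1}
\section{Introduction}

This paper answers two questions on the topology of the critical varieties introduced by Galashin in \cite{G1} and \cite{G2}. The first concerns critical cells, and the second their closures.

Let $f$ be a loopless bounded affine permutation, and let $\Pi_f^{>0}\subset\Gr(k,n)$ be its positroid cell. Postnikov \cite{P} parametrized $\Pi_f^{>0}$ by positive edge weights on a planar graph. Restricting to Kenyon's critical weights \cite{K}, which are sines of differences of angles $\theta_1,\dots,\theta_n$, Galashin obtained a map $\Meas_f$ from an open polytope $\Theta_f$ of angles to $\Pi_f^{>0}$. Its image $\Crit_f^{>0}$ is the \emph{critical cell}, and the closure $\Crit_f^{\geq0}$ is the \emph{totally nonnegative critical variety}. For connected $f$, these spaces form a diagram
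$$
\begin{matrix}
\Theta_f&\overset{\Meas_f}{\longrightarrow}&\Crit_f^{>0}&\subset&\Pi_f^{>0}\\
\cap&&\cap&&\cap\\
\Cyc_f&\longrightarrow&\Crit_f^{\geq0}&\subset&\Pi_f^{\geq0}
\end{matrix}
$$
with continuous surjective arrows (\cite{G2}). Here $\Cyc_f$ is the affine poset cyclohedron of \cite{G3}. It compactifies $\Theta_f$ by recording the ratios of the differences of colliding angles.

Each outer column consists of an open ball inside a closed ball. For the left column this is in \cite{G3}. For the right column it is due to Postnikov \cite{P} and to Galashin, Karp, and Lam \cite{GKL}.

For the middle column, Galashin conjectured that $\Meas_f$ is a homeomorphism onto $\Crit_f^{>0}$. This is the \emph{injectivity conjecture} of \cite{G1}, and he proved it when $\Pi_f^{>0}$ is the top cell. For the top cell with $2\leq k\leq n-1$, he also proved in \cite{G2} that $\Crit_f^{\geq0}$ is homeomorphic to a polytope, the second hypersimplex. This left open whether every $\Crit_f^{\geq 0}$ is homeomorphic to a polytope, that is, to a closed ball.

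We prove the following.

\medskip

(1) The injectivity conjecture holds for every $f$ (Theorem \ref{t:inj}).

\smallskip

(2) There is a connected $f$ with $(k,n)=(6,13)$ such that $\Crit_f^{\geq0}$ is not a topological manifold with boundary (Theorem \ref{t:ball}). For this $f$, the map $\Cyc_f\to\Crit_f^{\geq0}$ has a disconnected fiber (Corollary \ref{c:cyc}).

\medskip

For (1), we show that $\Meas_f(\theta)$ determines the differential at $\theta$ of a strictly concave function, a sum of volumes of ideal hyperbolic tetrahedra. The use of this concavity to prove rigidity goes back to Rivin \cite{R}, and the same volume appears for critical dimers in \cite{K}. We extract the differential by removing bridges. This is a standard procedure for positroid cells (see \cite{L}), which was applied to critical cells in \cite{G1}.

For (2), we let eleven of the thirteen angles collide. The limit in the Grassmannian remembers a certain quadratic polynomial, and one of the rescaled angles is a root of it, but the limit does not remember which root. Two sheets of the critical cell therefore meet, and we show that they meet in codimension at least two.

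Section \ref{s:pre} fixes notation and lists the results that we quote. Section \ref{s:inj} proves (1), and Section \ref{s:ball} constructs the example in (2). Section \ref{s:cyc} deduces the consequences for the cyclohedron.

\section{Preliminaries}\label{s:pre}

Here we recall the definitions. The only properties of critical cells that our two theorems take from the literature are (M1) and (M2) in \ref{meas}.

\begin{para}\label{conf}
We regard a point $P$ of the real Grassmannian $\Gr(k,n)$ as a family $(v_1,\dots,v_n)$ spanning a $k$-dimensional vector space, up to isomorphism. Thus $P$ is the row span of the matrix with columns $v_j$. We put $v_{j+n}=(-1)^{k-1}v_j$. For $\mu\in\R_{>0}^n$, indexed modulo $n$, we write $P\cdot\mu$ for the point $(\mu_jv_j)_j$.

The linear relations among the $v_j$ form the space $P^\perp$. Suppose that $P_m\to P$ and that the rank of $(v_j)_{j\in I}$ is the same for $P_m$ as for $P$. Then every relation of $P$ supported on $I$ is a limit of relations of $P_m$ supported on $I$. This always applies to $I=\{1,\dots,n\}$.
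\end{para}

\begin{para}\label{perm}
A \emph{loopless bounded affine permutation} of type $(k,n)$ is a bijection $f:\Z\to\Z$ such that
$$f(i+n)=f(i)+n,\qquad i<f(i)\leq i+n,\qquad \sum_{i=1}^n(f(i)-i)=kn.$$
A pair $(s,p)$ with $p=f(s)$ is a \emph{strand}. For strands $(s,p)$ and $(t,q)$, we write $p\prec q$ if
$$s<t<p<q\leq s+n.$$
Two residues modulo $n$ \emph{cross} if they have representatives related by $\prec$. This means that the corresponding arrows cross in the reduced strand diagram of \cite{G1}. The \emph{components} of $f$ are the classes of the equivalence relation on $\Z/n\Z$ generated by crossing. Their number is denoted by $c_f$, and $f$ is \emph{connected} if $c_f=1$.
\end{para}

\begin{para}\label{adm}
We extend each $\theta\in\R^n$ by $\theta_{p+n}=\theta_p+\pi$. It is \emph{admissible} if
$$\theta_p<\theta_q<\theta_p+\pi\qquad\text{whenever }p\prec q.$$
The admissible $\theta$ form an open convex set $\widetilde\Theta_f\subset\R^n$, which contains $(p\pi/n)_p$. Let $K_f\subset\R^n$ be the space of vectors that are constant on each component, and put $\Theta_f=\widetilde\Theta_f/K_f$. This is an open polytope of dimension $n-c_f$.

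We call $\theta$ \emph{generic} if $\theta_1,\dots,\theta_n$ are distinct modulo $\pi$. The generic points are dense in $\widetilde\Theta_f$.
\end{para}

\begin{para}\label{meas}
Put $\ell_p=\sin(t-\theta_p)$. We view it as a linear form in $(\cos t,\sin t)$; its coefficient vector has length one. For $r\in\Z$, put
$$J_r=\{p\in\Z\mid f^{-1}(p)<r<p\},\qquad g_r=\prod_{p\in J_r}\ell_p .$$
The set $J_r$ has $k-1$ elements, so $g_r$ belongs to the $k$-dimensional space of binary forms of degree $k-1$. The map $\Meas_f:\widetilde\Theta_f\to\Gr(k,n)$ of \cite{G1} has the following properties.

\medskip

(M1) It is continuous and takes values in $\Pi_f^{>0}$. In particular, if $\Meas_f(\theta)=(v_j)_j$, then
$f(i)=\min\{j>i\mid v_i\in\Span(v_{i+1},\dots,v_j)\}$.

\smallskip

(M2) (The boundary measurement formula.) If $\theta$ is generic, then $\Meas_f(\theta)=(g_1,\dots,g_n)$.

\medskip

These properties determine $\Meas_f$. By definition, $\Crit_f^{>0}$ is its image and $\Crit_f^{\geq0}$ is the closure of its image in $\Gr(k,n)$.

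We will often use the elementary identity
\begin{equation}\label{three}
\sin(\theta_c-\theta_a)\,\ell_b=\sin(\theta_c-\theta_b)\,\ell_a+\sin(\theta_b-\theta_a)\,\ell_c .
\end{equation}
\end{para}

\begin{para}\label{dim}
We use two facts on covering dimension from \cite{HW}, Chapters III and IV. A separable metric space which is a countable union of compact sets of dimension $\leq e$ has dimension $\leq e$. A connected $d$-manifold is not disconnected by a closed subset of dimension $\leq d-2$. The second fact extends to manifolds with boundary, since the interior is connected and dense.

Also, the dimension of a semialgebraic set does not increase on taking a semialgebraic image or the closure (\cite{BCR}, Section 2.8).
\end{para}

\section{Injectivity}\label{s:inj}

The goal of this section is the following theorem.

\begin{thm}\label{t:inj}
For every loopless bounded affine permutation $f$, the map $\Meas_f$ induces a homeomorphism $\Theta_f\to\Crit_f^{>0}$. In particular, $\Crit_f^{>0}$ is homeomorphic to $\R^{n-c_f}$.
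\end{thm}

We deduce it in \ref{pf:inj} from Proposition \ref{p:grad}. The induction in that proposition needs an ordering of three angles whose strands do not necessarily cross.

\begin{lem}\label{l:order}
Assume $r+1<f(r)<f(r+1)\leq r+n$, and put $a=r+1$, $b=f(r)$, $c=f(r+1)$. Then there is a chain
$$a\prec\dots\prec b\prec c\prec\dots\prec a+n.$$
Hence $a,b,c$ lie in one component, and $\theta_a<\theta_b<\theta_c<\theta_a+\pi$ on $\widetilde\Theta_f$.
\end{lem}

\begin{proof}
The relation $b\prec c$ is the assumption.

We construct a chain from $a$ to $b$. Let $a<j\leq c$ and $E=\{r+1,\dots,j-1\}$. Modulo $n$, the permutation $f$ sends $a\in E$ outside $E$, so it sends some element outside $E$ into $E$. Since $i<f(i)\leq i+n$, this gives a strand $(s,p)$ with
\begin{equation}\label{left}
s\leq r<p<j\leq s+n .
\end{equation}
Start from $(s_0,p_0)=(f^{-1}(a),a)$. As long as $s_i+n<b$, let $(s_{i+1},p_{i+1})$ be the strand with largest $s$ satisfying \eqref{left} for $j=s_i+n+1$. Then $s_i<s_{i+1}\leq r<p_i$ and $p_{i+1}\leq s_i+n$. We also have $p_i<p_{i+1}$. For $i=0$ this holds because $p_1>r$ and $p_1\neq a$. For $i>0$, the opposite inequality would make $(s_{i+1},p_{i+1})$ eligible at the previous step, against the maximality of $s_i$. Thus $p_i\prec p_{i+1}$.

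The process stops at some $m$ with $p_m<b\leq s_m+n$. As $p_m\neq b$, we have $s_m<r$. Hence $p_m\prec b$.

Next we construct a chain from $c$ to $a+n$. Let $b\leq j\leq r+n$, and define $E$ as before. Modulo $n$, the permutation $i\mapsto f(i)-1$ sends $r\notin E$ into $E$, so it sends some element of $E$ outside $E$. This gives a strand $(s,p)$ with
\begin{equation}\label{right}
a\leq s<j<p\leq a+n .
\end{equation}
Start from $(s_0,p_0)=(a,c)$. As long as $p_i<a+n$, let $(s_{i+1},p_{i+1})$ be the strand with largest $p$ satisfying \eqref{right} for $j=p_i$. We have $s_i<s_{i+1}$: for $i=0$ because $s_1\neq a$, and for $i>0$ by the maximality of $p_i$. Since $p_{i+1}\leq a+n\leq s_i+n$, we get $p_i\prec p_{i+1}$. This chain ends at $a+n$.
\end{proof}

\begin{para}\label{tri}
A \emph{triangle} for $f$ is a triple $\tau$ of integers $a<b<c<a+n$ whose \emph{angles}
$$\alpha_{\tau,1}=\theta_b-\theta_a,\qquad \alpha_{\tau,2}=\theta_c-\theta_b,\qquad \alpha_{\tau,3}=\theta_a+\pi-\theta_c$$
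are positive on $\widetilde\Theta_f$. The angles are affine functions of $\theta$, so their differentials are fixed elements of $(\R^n)^*$. Put
$$\omega_\tau(\theta)=\sum_{i=1}^3\log\sin\alpha_{\tau,i}(\theta)\;d\alpha_{\tau,i}\in(\R^n)^*.$$
Put also $\beta_j=\theta_{f(j)}-\theta_j$, and
$$X_f=\{\Meas_f(\theta)\cdot\mu\mid\theta\in\widetilde\Theta_f,\ \mu\in\R^n_{>0}\}.$$
We give $X_f$ the topology induced from $\Gr(k,n)$.
\end{para}

\begin{prop}\label{p:grad}
There are a finite family $\mathcal T_f$ of triangles for $f$ and a continuous map $u_f:X_f\to(\R^n)^*$ with the following properties.

$(1)$ The components of $f$ are the classes of the equivalence relation generated by belonging to a common triangle of $\mathcal T_f$.

$(2)$ $\Meas_f(\theta)$ depends only on the angles of the triangles of $\mathcal T_f$.

$(3)$ For all $\theta\in\widetilde\Theta_f$ and $\mu\in\R_{>0}^n$,
$$u_f(\Meas_f(\theta)\cdot\mu)=\sum_{\tau\in\mathcal T_f}\omega_\tau(\theta)+\sum_{j=1}^n\log\mu_j\;d\beta_j .$$
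\end{prop}

We use induction on $n$ and, for fixed $n$, descending induction on the bounded quantity $\sum_{i=1}^n(f(i)-i)^2$. For $n=1$, take $\mathcal T_f=\emptyset$ and $u_f=0$. For $n\geq2$ there are three cases, treated in \ref{case1}--\ref{case3}. In each case we compare $\Meas_f$ with some $\Meas_{f'}$. We check the comparison for generic $\theta$ by (M2), and it then holds for all $\theta$ by continuity. Throughout, $P=(v_j)_j$ denotes $\Meas_f(\theta)\cdot\mu$, and primes refer to $f'$.

\begin{para}\label{case1}
Suppose $f(r)=r+n$ for some $r$. The residue $r$ crosses nothing. Delete $r+n\Z$ from $\Z$ and let $f'$ be the restriction of $f$. After renumbering, it has type $(k-1,n-1)$ and the same crossings as $f$. We keep the old indices, and pull back linear forms by the projection forgetting $\theta_r$.

For $r<j<r+n$ we have $g_j=\ell_{r+n}g'_j$. So $\Meas_f(\theta)$ arises from $\Meas_{f'}(\theta)$ by adjoining a vector independent of the others. Let $P'$ be the family $(v_{r+1},\dots,v_{r+n-1})$ in its span. Since $d\beta_r=0$, we may take $\mathcal T_f=\mathcal T_{f'}$ and $u_f(P)=u_{f'}(P')$.
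\end{para}

\begin{para}\label{case2}
Suppose $f(r)=r+1$ for some $r$. The residue $r+1$ crosses nothing. Delete $r+1+n\Z$, put $f'(r)=f(r+1)$, and let $f'=f$ on the other remaining residues. This is a permutation of type $(k,n-1)$ with the same crossings and the same forms $g_j$. Moreover $g_{r+1}=g_r$. So $\Meas_f(\theta)$ arises from $\Meas_{f'}(\theta)$ by repeating a vector.

We have $v_{r+1}=\kappa v_r$, where $\kappa=\mu_{r+1}/\mu_r$ is a continuous function of $P$. Let $P'$ be obtained by omitting $v_{r+1}$. Since $\beta'_r=\beta_r+\beta_{r+1}$, we may take $\mathcal T_f=\mathcal T_{f'}$ and
$$u_f(P)=u_{f'}(P')+\log\kappa\;d\beta_{r+1}.$$
\end{para}

\begin{para}\label{case3}
Suppose $i+1<f(i)<i+n$ for all $i$. Choose $r$ with $f(r)<f(r+1)$. Lemma \ref{l:order} gives a triangle $\tau=(a,b,c)=(r+1,f(r),f(r+1))$. Write $\alpha_i$ for its angles and $\sigma_i=\sin\alpha_i$.

Define $f'$ by $f'(r)=c$, $f'(r+1)=b$, and $f'=f$ on the other residues. It is loopless of type $(k,n)$, and the sum of squares has increased by $2(c-b)$. Exchanging the starting points $r$ and $r+1$ can change only the crossings among the residues $a,b,c$. By Lemma \ref{l:order}, therefore, $\widetilde\Theta_f\subset\widetilde\Theta_{f'}$, and the family $\mathcal T_f$ obtained by adding $\tau$ to $\mathcal T_{f'}$ satisfies (1).

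We have $g_j=g'_j$ for $j\not\equiv r+1$. For some product $G$ of linear forms,
$$g_r=G\ell_a,\qquad g_{r+1}=G\ell_b,\qquad g'_{r+1}=G\ell_c .$$
By \eqref{three}, $\Meas_f(\theta)$ arises from $\Meas_{f'}(\theta)$ by the column operation
$$g_{r+1}=\frac{\sigma_2}{\sigma_3}\,g_r+\frac{\sigma_1}{\sigma_3}\,g'_{r+1}.$$
This proves (2). It also gives $v_{r+1}=\kappa v_r+v'$, where replacing $v_{r+1}$ by $v'$ turns $P$ into $P'=\Meas_{f'}(\theta)\cdot\mu'$, with
$$\kappa=\frac{\mu_{r+1}\sigma_2}{\mu_r\sigma_3},\qquad \mu'_{r+1}=\frac{\mu_{r+1}\sigma_1}{\sigma_3},\qquad \mu'_j=\mu_j\quad(j\not\equiv r+1).$$

Let $L=\Span(v_{r+2},\dots,v_b)$. By (M1) for $f'$, we have $v'\in L$ and $v_r\notin L$. Also $\dim L$ is the number of $j\in[r+2,b]$ with $f(j)>b$, which does not depend on $P$. Hence $\kappa$ and $P'$ are well-defined continuous functions of $P\in X_f$. Put
$$u_f(P)=u_{f'}(P')+\log\kappa\;d\alpha_2 .$$
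We have $\beta'_r=\beta_r+\alpha_2$, $\beta'_{r+1}=\alpha_1$, and $\beta_{r+1}=\alpha_1+\alpha_2$. Therefore
\begin{align*}
&\log\mu_r\,d\beta'_r+\log\mu'_{r+1}\,d\beta'_{r+1}+\log\kappa\,d\alpha_2\\
&\qquad=\log\mu_r\,d\beta_r+\log\mu_{r+1}\,d\beta_{r+1}
+\log\frac{\sigma_1}{\sigma_3}\,d\alpha_1+\log\frac{\sigma_2}{\sigma_3}\,d\alpha_2 .
\end{align*}
The last two terms add up to $\omega_\tau(\theta)$, because $d\alpha_1+d\alpha_2+d\alpha_3=0$. This proves (3) and completes the proof of Proposition \ref{p:grad}.
\end{para}

\begin{para}\label{pf:inj}
We prove Theorem \ref{t:inj}. By Proposition \ref{p:grad} (1), the common kernel of the $d\alpha_{\tau,i}$ is $K_f$. So $\Meas_f$ factors through $\Theta_f$, and $\omega=\sum_\tau\omega_\tau$ is a smooth map $\Theta_f\to(\R^n/K_f)^*$. Its derivative is the symmetric form
$$\sum_\tau\sum_{i=1}^3\cot\alpha_{\tau,i}\,(d\alpha_{\tau,i})^2 .$$

Let $\alpha_1,\alpha_2,\alpha_3$ be positive with sum $\pi$. Then $\sum_i\cot\alpha_i\,y_i^2$ is positive definite on the plane $y_1+y_2+y_3=0$, as in \cite{R}. Indeed, in the coordinates $y_1,y_2$, its first diagonal entry is $\sin\alpha_2/(\sin\alpha_1\sin\alpha_3)>0$, and its determinant is $\sum_{i<j}\cot\alpha_i\cot\alpha_j=1$.

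Thus the derivative of $\omega$ is positive definite on $\R^n/K_f$, and $\omega$ is a local diffeomorphism. Integration along a segment gives
$$\langle\omega(\theta')-\omega(\theta),\theta'-\theta\rangle>0$$
for distinct $\theta,\theta'\in\Theta_f$. Hence $\omega$ is an open embedding. By Proposition \ref{p:grad} (3), $u_f\circ\Meas_f=\omega$. So $\omega^{-1}\circ u_f$ is a continuous inverse of $\Meas_f:\Theta_f\to\Crit_f^{>0}$. \qed
\end{para}

\section{Failure of the ball property}\label{s:ball}

Throughout this section $(k,n)=(6,13)$ and
$$(f(1),\dots,f(13))=(7,9,14,8,10,11,18,15,12,13,16,19,17).$$

\begin{thm}\label{t:ball}
This $f$ is connected, and $\Crit_f^{\geq0}$ is not a topological manifold with boundary. In particular, it is not homeomorphic to a polytope.
\end{thm}

We construct a point $P$ as the limit of two degenerations (Lemma \ref{l:limit}). We then show that these are essentially the only ways to approach $P$ (Lemma \ref{l:approach}), and bound the dimension of the set where the two sheets meet (Lemma \ref{l:overlap}).

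\begin{para}\label{table}
The table lists all $q$ with $p\prec q$, for $1\leq p\leq13$.
$$
\begin{array}{c|l||c|l}
p&q&p&q\\\hline
1&2,3&8&10,11\\
2&3,4,6,7&9&10,11,14,15\\
3&4,6,7,9&10&11,12,15,18\\
4&7,9&11&12,13,15,18\\
5&6,7&12&13,16\\
6&7,8,9,10&13&16,19\\
7&8,9,10,11,14&&
\end{array}
$$
So $f$ is connected and $\dim\Theta_f=12$. Put $A=\{2,3,6,7,9,10,11,12,13\}$. For admissible $\theta$, the sequence $(\theta_p)_{p\in A}$ is strictly increasing, and
\begin{equation}\label{ineq}
\theta_7<\theta_8<\theta_{10},\qquad \theta_5<\theta_6<\theta_{11}<\theta_5+\pi,\qquad \theta_{13}<\theta_3+\pi .
\end{equation}

Up to signs independent of $\theta$, the forms $g_j$ are as follows.
\begin{align*}
g_1&=\ell_5\ell_4\ell_6\,\ell_2\ell_3,& g_2&=\ell_5\ell_4\ell_6\,\ell_3\ell_7,& g_3&=\ell_5\ell_4\ell_6\,\ell_7\ell_9,\\
g_5&=\ell_1\ell_8\ell_9\,\ell_6\ell_7,& g_6&=\ell_1\ell_8\ell_9\,\ell_7\ell_{10},& g_7&=\ell_1\ell_8\ell_9\,\ell_{10}\ell_{11},\\
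g_4&=\ell_1\ell_5\,\ell_6\ell_7\ell_9,& g_8&=\ell_1\ell_5\,\ell_9\ell_{10}\ell_{11},& g_9&=\ell_1\ell_5\,\ell_2\ell_{10}\ell_{11},\\
g_{10}&=\ell_1\ell_5\,\ell_2\ell_{11}\ell_{12},& g_{11}&=\ell_1\ell_5\,\ell_2\ell_{12}\ell_{13},& g_{12}&=\ell_1\ell_5\,\ell_2\ell_{13}\ell_3,\\
g_{13}&=\ell_1\ell_5\,\ell_2\ell_3\ell_6 .
\end{align*}
Changing the signs of columns is a homeomorphism of $\Gr(6,13)$, so we drop these signs from now on. Let $I=\{4,8,9,\dots,13\}$, the set of $j$ for which $g_j$ has the factor $\ell_1\ell_5$.

For $\ep>0$, the substitution $(\cos t,\sin t)=(1/\ep,T)$ identifies the binary forms of degree $d$ with the polynomials in $T$ of degree $\leq d$. We call it \emph{rescaling by $\ep$}. If $\ep\to0$ and $\theta_p/\ep\to x_p$, then the rescaled $\ell_p$ tends to $T-x_p$.
\end{para}

\begin{para}\label{flat}
For $x=(x_p)_{p\in A}$, put $m_p=T-x_p$ and
$$(Q_9,Q_{10},Q_{11},Q_{12},Q_{13})=(m_{10}m_{11},\,m_{11}m_{12},\,m_{12}m_{13},\,m_{13}m_3,\,m_3m_6).$$
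The limits of the rescaled forms $g_j/\ell_1\ell_5$ for $j\in I$ are the monic cubics
$$h_4=m_6m_7m_9,\qquad h_8=m_9m_{10}m_{11},\qquad h_j=m_2Q_j\quad(9\leq j\leq13).$$
The differences $D_j=Q_j-Q_{j-1}$ are
\begin{align*}
D_{10}&=(x_{10}-x_{12})m_{11},& D_{11}&=(x_{11}-x_{13})m_{12},\\
D_{12}&=(x_{12}-x_3)m_{13},& D_{13}&=(x_{13}-x_6)m_3 .
\end{align*}
Put $R=Q_9-6D_{10}+\frac52D_{11}$, and consider the equations
\begin{gather}
7D_{10}-7D_{11}-D_{12}=0,\label{r1}\\
12D_{11}+4D_{12}+D_{13}=0,\label{r2}\\
2h_4=h_8+m_2R .\label{r3}
\end{gather}
After the first two are multiplied by $m_2$, these are three independent linear relations among the $h_j$, with constant coefficients.

Define two increasing sequences $\xi^+$ and $\xi^-$ by
$$
\begin{array}{c|ccccccccc}
p&2&3&6&7&9&10&11&12&13\\\hline
\xi^+_p&-16&-2&0&7/2&4&8&10&12&16\\
\xi^-_p&-20&-2&0&1&5&8&10&12&16
\end{array}
$$
For both of them,
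$$(D_{10},D_{11},D_{12},D_{13})=(-4T+40,\,-6T+72,\,14T-224,\,16T+32)$$
and $R=(T-4)(T-5)$. So both satisfy \eqref{r1} and \eqref{r2}. They satisfy \eqref{r3} because
\begin{align*}
2T(T-\tfrac72)&=(T-8)(T-10)+(T+16)(T-5),\\
2T(T-1)&=(T-8)(T-10)+(T+20)(T-4).
\end{align*}

For both sequences, $Q_9,Q_{10},Q_{11}$ are linearly independent, so are $R,Q_9,Q_{13}$, and $m_2$ does not divide $h_8$. Hence each of
$$(h_8,h_9,h_{10},h_{11}),\qquad (h_4,h_8,h_9,h_{13})$$
is a basis of the space $H$ of polynomials of degree $\leq3$. In particular, \eqref{r1}--\eqref{r3} generate all relations among the seven $h_j$.

It follows that $\xi^+$ and $\xi^-$ define the \emph{same} point $P\in\Gr(6,13)$ by
$$v_1=v_2=v_3=e,\qquad v_5=v_6=v_7=e',\qquad v_j=h_j\quad(j\in I)$$
in $\R e\oplus\R e'\oplus H$.
\end{para}

\begin{lem}\label{l:flat}
Let $x$ be a nondecreasing nonconstant sequence satisfying \eqref{r1}--\eqref{r3}. Then $x$ is the image of $\xi^+$ or $\xi^-$ under an increasing affine map of $\R$.
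\end{lem}

\begin{proof}
Suppose $x_3=x_{12}$. Then $D_{10}=D_{12}=0$, so \eqref{r1} gives $x_{13}=x_{11}$. Thus all $x_p$ with $p\neq2$ coincide, and \eqref{r3} reads $m_3^3=m_2m_3^2$. This makes $x$ constant. Hence $x_3<x_{12}$.

Evaluating \eqref{r2} at $T=x_3$ and at $T=x_{12}$, we get
$$x_{13}-x_3=3(x_{13}-x_{11}),\qquad x_{13}-x_6=4(x_{13}-x_{12}).$$
In particular $x_{11}<x_{13}$. Evaluating \eqref{r1} at $T=x_{11}$ and at $T=x_{13}$, we then get
$$x_{12}-x_3=7(x_{12}-x_{11}),\qquad x_{12}-x_{10}=x_{13}-x_{12}.$$
The equations \eqref{r1}--\eqref{r3} are invariant under affine changes of $T$, so we may assume $x_3=-2$ and $x_{13}=16$. Then $(x_6,x_{10},x_{11},x_{12})=(0,8,10,12)$.

Now \eqref{r3} at $T=x_9$ gives $(x_9-x_2)(x_9-4)(x_9-5)=0$. Since $x_2\leq-2$ and $x_9\geq0$, we have $x_9\in\{4,5\}$. Divide \eqref{r3} by $m_9$. The constant term determines $x_2$, and the coefficient of $T$ then determines $x_7$. So $x=\xi^+$ or $x=\xi^-$.
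\end{proof}

\begin{lem}\label{l:limit}
Put $\xi^\pm_4=-1$ and $\xi_8^\pm=6$. Define $\theta^\pm(\delta)$ by
$$\theta_1=-2\pi/3,\qquad\theta_5=-\pi/3,\qquad\theta_p=\delta\xi_p^\pm\quad(1\leq p\leq 13,\ p\neq1,5).$$
For small $\delta>0$ it is admissible and generic, and $\Meas_f(\theta^\pm(\delta))\to P$ as $\delta\to0$.
\end{lem}

\begin{proof}
Admissibility is read off from the table in \ref{table}, and genericity is clear.

Evaluation at $t=\theta_1$ and $t=\theta_5$ shows that each quintic form is uniquely $\lambda g_1+\lambda'g_5+\ell_1\ell_5h$ with $h$ cubic. Send it to $\lambda e+\lambda'e'+h$, with $h$ rescaled by $\delta$. Under this isomorphism $g_1=e$, $g_5=e'$, and $g_j\to h_j$ for $j\in I$.

By \eqref{three}, for $p,q\in\{1,\dots,13\}\smallsetminus\{1,5\}$ and $s\in\{1,5\}$, we have
$$\ell_q=(1+O(\delta))\ell_p+O(\delta)\ell_s.$$
Take $(p,q,s)=(2,7,1)$, $(3,9,1)$, $(6,10,5)$, and $(7,11,5)$. For $j=1,2,5,6$ respectively, this gives
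$$g_{j+1}=(1+O(\delta))g_j+O(\delta)\,\ell_1\ell_5h .$$
Here $h$ is a product of three forms $\ell_p$ with $p\neq1,5$, so it stays bounded after rescaling. Hence $g_2,g_3\to e$ and $g_6,g_7\to e'$.
\end{proof}

For admissible $\theta$, put
$$\ep(\theta)=\theta_{13}-\theta_2,\qquad \rho(\theta)=\Bigl(\frac{\theta_p-\theta_2}{\theta_{13}-\theta_2}\Bigr)_{p\in A}\in[0,1]^A .$$
The same formula defines two distinct points $\rho(\xi^+)$ and $\rho(\xi^-)$. From now on we normalize $\theta_2=0$.

\begin{lem}\label{l:approach}
Let $\theta$ run through a sequence of generic admissible points with $\Meas_f(\theta)\to P$. Then $\ep(\theta)\to0$, and every accumulation point of $\rho(\theta)$ is $\rho(\xi^+)$ or $\rho(\xi^-)$.
\end{lem}

\begin{proof}
The sequence is bounded, since $f$ is connected. So it suffices to treat a subsequence along which $\theta\to\bar\theta$ and $\rho(\theta)\to x$. Let $\bar\ell_p$ and $\bar g_j$ be the forms attached to $\bar\theta$. They are nonzero, and by \ref{conf} the $\bar g_j$ satisfy all relations of $P$.

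The relations $v_1=v_2$ and $v_6=v_7$ give $\bar\ell_2=\bar\ell_7=\bar\ell_{11}$. Since $2\prec7\prec11$, it follows that $\bar\theta_{11}=0$. So $\bar\theta_p=0$ for all $p\in A$ with $p\leq11$, and
$$\bar g_4=\bar g_8=\bar g_9=\bar g_{13}=\bar\ell_1\bar\ell_5\bar\ell_2^{\,3}.$$
At $P$, the vector $h_{12}$ is a linear combination of $h_4,h_8,h_9,h_{13}$. The coefficients have sum one, as these cubics are monic. Therefore $\bar g_{12}=\bar\ell_1\bar\ell_5\bar\ell_2^{\,3}$, that is, $\bar\ell_{13}=\bar\ell_2$. By \eqref{ineq} we have $0\leq\bar\theta_{13}\leq\pi$, so $\bar\theta_{13}=0$. Thus $\ep(\theta)\to0$.

The rank of $(g_j)_{j\in I}$ is at most $4$, and at $P$ it is $4$. By \ref{conf}, the relations \eqref{r1}--\eqref{r3} are limits of relations among these $g_j$. Divide by $\ell_1\ell_5$, rescale by $\ep(\theta)$, and pass to the limit. We find that $x$ satisfies \eqref{r1}--\eqref{r3}. It is nondecreasing with $x_2=0$ and $x_{13}=1$, so Lemma \ref{l:flat} applies.
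\end{proof}

\begin{para}\label{sheets}
For $\eta>0$, let $S^\pm$ be the set of generic admissible $\theta$ with $\ep(\theta)<\eta$ and $|\rho(\theta)-\rho(\xi^\pm)|<\eta$.

Let $w^+,w^-\in\R^3$ be the coordinates of $(T-4)(T-8)$ and $(T-5)(T-8)$ in the basis $Q_9,Q_{10},Q_{11}$ common to $\xi^+$ and $\xi^-$. These two vectors are not proportional. Choose closed cones $W^\pm$ containing $w^\pm$ in their interiors, with $W^+\cap W^-=\{0\}$.

By rescaling, we can fix a small $\eta<\pi/2$ and a constant $c_0>0$ such that the closed $\eta$-balls about $\rho(\xi^\pm)$ are disjoint and the following hold on $S^\pm$.

\medskip

(i) The forms $\ell_{10}\ell_{11},\ell_{11}\ell_{12},\ell_{12}\ell_{13}$ are a basis of the quadratic forms. The coordinate vector $w(\theta)$ of $\ell_9\ell_{10}$ in this basis lies in $W^\pm$ and has length $\geq c_0$.

(ii) The form $\ell_1\ell_5\ell_7\ell_8\ell_9$ is a linear combination of $g_8,\dots,g_{11}$ with uniformly bounded coefficients.

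(iii) $\sin(\theta_{11}-\theta_{10})\geq c_0\,\ep(\theta)$.

\medskip

For (ii), note that $\theta_8/\ep(\theta)\in[0,1]$ by \eqref{ineq}.

By Lemma \ref{l:approach}, there is an open neighborhood $U$ of $P$ in $\Crit_f^{\geq0}$ such that every generic admissible $\theta$ with $\Meas_f(\theta)\in U$ lies in $S^+\cup S^-$. Shrink $U$ so that $v_1,v_7,v_8,v_9,v_{10},v_{11}$ are a basis at every point of $U$. Put
$$C^\pm=U\cap\overline{\Meas_f(S^\pm)},\qquad Z=C^+\cap C^- .$$
The sets $C^\pm$ are closed in $U$, and $U=C^+\cup C^-$.
\end{para}

\begin{lem}\label{l:overlap}
$(1)$ The point $P$ lies in the closure of $C^+\smallsetminus Z$ and in the closure of $C^-\smallsetminus Z$.

$(2)$ At every point of $Z$, we have $v_5=v_6=v_7$.

$(3)$ $\dim Z\leq10$.
\end{lem}

\begin{proof}
Expand $v_6$ in the basis $v_1,v_7,\dots,v_{11}$, and let $y:U\to\R^3$ be the continuous map given by the coefficients of $v_9,v_{10},v_{11}$.

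Let $\theta\in S^\pm$ with $\Meas_f(\theta)\in U$. By \eqref{three} and \eqref{ineq},
$$\ell_7=\lambda\ell_{11}+\kappa\ell_5,\qquad \ell_8=\nu\ell_{11}+\gamma\ell_2$$
with positive coefficients, where
$$\kappa=\frac{\sin(\theta_{11}-\theta_7)}{\sin(\theta_{11}-\theta_5)},\qquad
\gamma=\frac{\sin(\theta_{11}-\theta_8)}{\sin(\theta_{11}-\theta_2)}\geq c_0,\qquad \nu\leq1 .$$
Substituting these into $g_6$ gives
\begin{equation}\label{g6}
g_6=\lambda g_7+\kappa\nu\,g_8+\kappa\gamma\,\ell_1\ell_5\ell_2\,\ell_9\ell_{10}.
\end{equation}
So $y(\Meas_f(\theta))=\kappa\gamma\,w(\theta)$ is a nonzero element of $W^\pm$. By continuity $y(C^\pm)\subset W^\pm$, and hence $y=0$ on $Z$. In particular, $\Meas_f(S^\pm)$ does not meet $Z$. Together with Lemma \ref{l:limit}, this proves (1).

For (2), let $\theta\in S^+$ run through a sequence whose images tend to a point of $Z$. Then $y\to0$, so $\kappa\to0$ by (i). The forms $\ell_p$ have length one, so $\lambda\to1$. Thus \eqref{g6} gives $v_6=v_7$ in the limit.

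By (iii), $\kappa\to0$ implies $\ep(\theta)/\sin(\theta_{11}-\theta_5)\to0$. The number $\sin(\theta_{10}-\theta_5)$ differs from $\sin(\theta_{11}-\theta_5)$ by at most $\ep(\theta)$. Hence, in
$$\ell_6=\lambda'\ell_{10}+\kappa'\ell_5,\qquad \kappa'=\frac{\sin(\theta_{10}-\theta_6)}{\sin(\theta_{10}-\theta_5)},\qquad\lambda'>0,$$
we have $\kappa'\to0$ and $\lambda'\to1$. Since $g_5=\lambda'g_6+\kappa'\ell_1\ell_5\ell_7\ell_8\ell_9$, property (ii) gives $v_5=v_6$ in the limit. This proves (2).

For (3), observe that the ten forms $g_j$ with $j\neq5,6,7$ are divisible by $\ell_5$. So the corresponding $v_j$ have rank at most $5$ on $\Crit_f^{\geq0}$. On $U$ their rank is exactly $5$, and $v_7$ is not in their span. These ten vectors define a continuous map $\varphi:U\to\Gr(5,10)$, which is injective on $Z$ by (2).

The quartics $g_j/\ell_5$ for $j\neq5,6,7$ involve neither $\theta_5$ nor $\theta_8$. As $\theta_2=0$, their coefficients are polynomials in the sines and cosines of ten angles. Therefore $\varphi(U)$ lies in the closure of a semialgebraic image of a subset of $(S^1)^{10}$, which has dimension $\leq10$. Every compact subset of $Z$ embeds in this closure, and $Z$ is a countable union of compact sets. So $\dim Z\leq10$ by \ref{dim}.
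\end{proof}

\begin{para}
We prove Theorem \ref{t:ball}. Suppose that $P$ has a connected open neighborhood $N\subset U$ which is a manifold with boundary. By Theorem \ref{t:inj}, $N$ contains a copy of a nonempty open subset of $\R^{12}$, so $\dim N\geq12$. By Lemma \ref{l:overlap} (3) and \ref{dim}, $N\smallsetminus Z$ is connected. But it is the disjoint union of the open sets $N\smallsetminus C^+$ and $N\smallsetminus C^-$, and both are nonempty by Lemma \ref{l:overlap} (1). This is a contradiction. \qed
\end{para}

\section{Relation to affine poset cyclohedra}\label{s:cyc}

We finish by describing what the two theorems say about the lower row of the diagram in the Introduction.

\begin{para}
Let $f$ be connected. By \cite{G3}, $\Cyc_f$ is a closed ball with interior $\Theta_f$. By \cite{G2}, $\Meas_f$ extends to a continuous surjection $\psi:\Cyc_f\to\Crit_f^{\geq0}$.
\end{para}

\begin{cor}\label{c:cyc}
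$(1)$ For every connected $f$, we have $\psi^{-1}(\Crit_f^{>0})=\Theta_f$, and $\Crit_f^{>0}$ is open in $\Crit_f^{\geq0}$.

$(2)$ For the $f$ and $P$ of Section $\ref{s:ball}$, the fiber $\psi^{-1}(P)$ is disconnected.
\end{cor}

\begin{proof}
(1) Suppose $\psi(z)=\Meas_f(\theta)$, and take a sequence in $\Theta_f$ tending to $z$. By Theorem \ref{t:inj} it tends to $\theta$, so $z=\theta$. Hence the complement of $\Crit_f^{>0}$ is the image of the boundary of $\Cyc_f$, which is compact.

(2) Each $z\in\psi^{-1}(P)$ has an open neighborhood $N\subset\psi^{-1}(U)$ with $N\cap\Theta_f$ connected. By \ref{sheets} and the density of generic points, $\rho$ maps $N\cap\Theta_f$ into exactly one of the two disjoint closed $\eta$-balls about $\rho(\xi^\pm)$. This defines a locally constant sign on $\psi^{-1}(P)$. Both signs occur, at accumulation points of the two families in Lemma \ref{l:limit}.
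\end{proof}

\begin{rem}
The operations in \ref{case1} and \ref{case2} do not change the homeomorphism type of $\Crit_f^{\geq0}$. Reversing them gives examples as in Theorem \ref{t:ball}, with $f$ not necessarily connected, whenever $k\geq6$ and $n-k\geq7$. We do not know the smallest $(k,n)$ for which an example exists, nor whether $\Crit_f^{\geq0}$ is always contractible.
\end{rem}

\begin{thebibliography}{GKL}

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[G1]{G1} P.~Galashin, \emph{Critical varieties in the Grassmannian}, Comm. Math. Phys. 401 (2023).

\bibitem[G2]{G2} P.~Galashin, \emph{Totally nonnegative critical varieties}, Int. Math. Res. Not. IMRN (2024).

\bibitem[G3]{G3} P.~Galashin, \emph{$P$-associahedra}, Selecta Math. (N.S.) 30 (2024).

\bibitem[GKL]{GKL} P.~Galashin, S.~N.~Karp, and T.~Lam, \emph{Regularity theorem for totally nonnegative flag varieties}, J. Amer. Math. Soc. 35 (2022), 513--579.

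\bibitem[HW]{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem[K]{K} R.~Kenyon, \emph{The Laplacian and Dirac operators on critical planar graphs}, Invent. Math. 150 (2002), 409--439.

\bibitem[L]{L} T.~Lam, \emph{Totally nonnegative Grassmannian and Grassmann polytopes}, Current Developments in Mathematics 2014, International Press, 2016, 51--152.

\bibitem[P]{P} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem[R]{R} I.~Rivin, \emph{Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. (2) 139 (1994), 553--580.

\end{thebibliography}

\end{document}
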